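\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[letterpaper,text={6.75in,9.5in},centering]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\newtheorem{Theorem}{Theorem}
\newenvironment{Proof}[1][.]{\begin{trivlist}\item[]\textbf{Proof#1 }}{\hspace*{\fill}$\square$\end{trivlist}}
\numberwithin{equation}{section}

\def\Re{\mathop\mathrm{Re}\nolimits}
\def\Im{\mathop\mathrm{Im}\nolimits}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
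\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lin}{\ell_{\mathrm{in}}}

\begin{document}

\title{Nonlinear stability of time-periodic viscous shocks in $L^p$:\\ the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck, Sandstede and Zumbrun proved that spectrally stable time-periodic Lax shocks of viscous conservation laws are nonlinearly stable under perturbations that are small in $H^3$ with the weight $(1+x^2)^{3/4}$. It is shown here that neither the weight nor the derivatives are needed. Under the same hypotheses, the shock is asymptotically orbitally stable under perturbations that are small in $L^p\cap L^\infty$, for each $1\leq p\leq2$, and these perturbations decay at the $L^p$--$L^r$ rates of the heat equation. The range is optimal: there is a spectrally stable time-periodic Lax shock that is nonlinearly unstable in $L^p\cap L^\infty$ for every $p>2$. Its construction also answers the question, raised by the same authors, of finding an example of a time-periodic Lax shock. The stability proof couples a spectral gap in a weighted space to interaction estimates in the far field. It uses neither Green's function bounds nor a convex entropy.
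\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

This paper concerns shock layers that oscillate in time. We consider the parabolic system
\begin{equation}\label{main}
u_t+f(u)_x=u_{xx},\qquad x\in\R,\quad u\in\R^N,\quad f\in C^3,
\end{equation}
and a bounded classical solution $\bar u$ with
\[
\bar u(x,t+T)=\bar u(x,t),\qquad \lim_{x\to\pm\infty}\bar u(x,t)=u_\pm .
\]
A nonzero mean speed can be absorbed into $f$. Profiles of this kind are created when a stationary shock undergoes a Hopf bifurcation \cite{SS,TZ}. Their stability theory is due to Beck, Sandstede and Zumbrun \cite{BSZ}, who deduced nonlinear from spectral stability for smooth, algebraically localized perturbations. Our purpose is to determine how much localization this implication really requires.

We use the hypotheses of \cite{BSZ}. Set $A(x,t)=f_u(\bar u(x,t))$ and $A_\pm=f_u(u_\pm)$. The positive eigenvalues of $A_+$ and the negative eigenvalues of $A_-$ are called \emph{outgoing}, and the others \emph{incoming}. The first assumption says that $\bar u$ is a Lax shock.

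\begin{Hypothesis}\label{H1}
The matrices $A_\pm$ have real, nonzero eigenvalues $a_1^\pm<\dots<a_N^\pm$, and exactly $N-1$ of these $2N$ numbers are outgoing.
\end{Hypothesis}

Let $r_j^\pm$ and $l_j^\pm$ be dual bases of right and left eigenvectors. The functions $\phi_1:=\bar u_x$ and $\phi_2:=\bar u_t$ decay exponentially in $x$, uniformly in $t$; see \cite{SS} and \cite[\S1]{BSZ}. Both satisfy the linearized equation
\begin{equation}\label{linearized}
v_t=\cL v:=v_{xx}-(Av)_x,
\end{equation}
whose time-$T$ map we denote by $\Phi$.

\begin{Definition}[\cite{BSZ}]
We call $\bar u$ \emph{spectrally stable} if the following four conditions are met.
\begin{enumerate}[\bf (S1)]
\item On $L^2$, the map $\Phi$ has no eigenvalue of modulus at least one other than $1$.
\item The localized $T$-periodic solutions of \eqref{linearized} form a space of dimension two.
\item The $N-1$ outgoing right eigenvectors and $u_+-u_-$ form a basis of $\R^N$.
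\item The adjoint equation $\psi_t+\psi_{xx}+A^\top\psi_x=0$ has a bounded $T$-periodic solution $\psi_2$ with $\int_0^T\!\int_\R\psi_2\cdot\bar u_t\,\rmd x\,\rmd t\neq0$. Its limits at $x=\pm\infty$ exist and lie in the span of the incoming left eigenvectors of $A_\pm$.
\end{enumerate}
\end{Definition}

Let $u$ be the solution of \eqref{main} with initial value $\bar u(\cdot,0)+v_0$. The main result of \cite{BSZ}, Theorem~2 there, assumes that $\|(1+x^2)^{3/4}v_0\|_{H^3}$ is small. It shows that $u$ converges to a space-time translate of $\bar u$, with pointwise bounds that give the rate $t^{-\frac12(1-\frac1r)}$ in $L^r$. Our main result is the following, where $\|\cdot\|_r$ is the norm of $L^r(\R)$.

\begin{Theorem}\label{t:main}
Assume Hypothesis~\ref{H1} and (S1)--(S4), and let $1\leq p\leq2$. There are constants $\delta,C>0$ with the following property. If $\|v_0\|_p+\|v_0\|_\infty\leq\delta$, then $u$ exists for all times, and there is a $C^1$ function $\zeta=(q,\tau)$ with $\zeta(0)=0$ and $|\dot\tau|\leq\frac12$ such that
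\begin{equation}\label{defv}
v(x,t):=u(x+q(t),t+\tau(t))-\bar u(x,t)
\end{equation}
satisfies, for all $t>0$ and $p\leq r\leq\infty$,
\begin{gather}
\|v(t)\|_r\leq Ct^{-\frac12(\frac1p-\frac1r)}\|v_0\|_p,\qquad \|v(t)\|_\infty\leq C\|v_0\|_\infty,\label{rates}\\
\|\dot\zeta\|_{L^p(0,\infty)}+(1+t)^{\frac1{2p}}|\dot\zeta(t)|\leq C\|v_0\|_p.\label{phase}
\end{gather}
If $p=1$, then $\zeta(t)$ converges as $t\to\infty$. If $p>1$, then $\|v(t)\|_p\to0$ as $t\to\infty$.
\end{Theorem}

The case $p=1$ yields the $L^r$ rates of \cite{BSZ}, and convergence to a fixed translate, for all data that are small in $L^1\cap L^\infty$. It does not contain the pointwise bounds of \cite{BSZ} or a rate for the convergence of $\zeta$, both of which reflect the localization of the data. For $p>1$, the perturbation may have infinite mass, and the shock may drift to infinity; see Remark~\ref{r:sharp}.

To show that the range of $p$ is optimal, we first need a shock to which the theory applies. Finding a time-periodic Lax shock is one of the open problems listed in \cite[\S7]{BSZ}.

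\begin{Theorem}\label{t:example}
There is a flux $f\in C^\infty(\R^3,\R^3)$ for which \eqref{main} has a time-periodic shock with $\bar u_t\not\equiv0$ that satisfies Hypothesis~\ref{H1} and (S1)--(S4).
\end{Theorem}

\begin{Theorem}\label{t:sharp}
There are a flux $f\in C^\infty(\R^6,\R^6)$, a time-periodic shock $\bar u$ that satisfies Hypothesis~\ref{H1} and (S1)--(S4), perturbations $v_0^n\in C_c^\infty$ and times $t_n$ such that $v_0^n\to0$ in $W^{k,p}$ for all $k\geq0$ and $2<p\leq\infty$, while the corresponding solutions $u^n$ are global and satisfy
\[
\inf_{q,\tau\in\R}\|u^n(\cdot,t_n)-\bar u(\cdot-q,\tau)\|_r\longrightarrow\infty\qquad\mbox{for every }1\leq r\leq\infty.
\]
\end{Theorem}

Thus, for the class of systems \eqref{main}, spectral stability implies nonlinear stability in $L^p\cap L^\infty$ precisely when $p\leq2$.

The proof of Theorem~\ref{t:main} covers stationary Lax shocks as well (Remark~\ref{r:stationary}), and the range $p>1$ appears to be new even for those. The theorems known to us that pass from spectral to nonlinear stability for stationary shocks of general systems \cite{ZH,MZ,HZ} assume integrable perturbations, though they allow more general viscosities. Perturbations that are merely small in $H^1$ have been treated by the method of $a$-contraction \cite{KVW}. For general systems, Kwon, Meng and Vasseur \cite{KMV} obtain in this way the stability of weak, extremal, genuinely nonlinear stationary shocks in the presence of a convex entropy. Concerning Theorem~\ref{t:example}, Barker, Freist\"uhler and Zumbrun \cite{BFZ} observed numerically that a pair of eigenvalues crosses the imaginary axis in an artificial $3\times3$ system. That pair is not the leading one, and we know of no earlier rigorous example.

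We describe the ideas, and their origins, in \S\ref{s:outline}. The linear theory is developed in \S\ref{s:linear} and the far-field estimates in \S\ref{s:far}. They are combined in \S\ref{s:nonlinear} to prove Theorem~\ref{t:main}. Theorems~\ref{t:example} and~\ref{t:sharp} are proved in \S\ref{s:examples}, and \S\ref{s:summary} lists open problems.

\section{Outline of the method}\label{s:outline}

This section is informal and is not used in the proofs.

\subsection{Stability for $p\leq2$}

For $p>1$, the decay of the linearized flow is too slow for a Duhamel iteration with a quadratic flux. We use energy estimates away from the shock instead, and invoke the linearized flow only near its core.

Near the core, we work with exponential weights in the manner of Sattinger \cite{Sat}, but with a separate weight for each characteristic family. The weight grows for incoming families and decays for outgoing ones. In this norm, (S1)--(S4) give a spectral gap, and letting $\zeta$ follow a gradient flow, much as in \cite{KVW}, removes the two neutral modes. As a result, the perturbation near the core is controlled by the incoming waves in $|x|\geq R$, at the price of a factor that grows slowly with $R$.

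In the far field, we choose coordinates $z_1,\dots,z_N$ whose axes are rarefaction curves. As in John's decomposition into waves \cite{John}, the families then interact only through the viscous term $|z_x|^2$ and the transversal terms $z_k\partial_xz_j$ with $k\neq j$. We control the latter by applying the interaction potential of Bianchini and Bressan \cite{BB} to the densities $|z_j|^p$. A monotone weight, of the kind used by Goodman \cite{Good}, shows that the core has an exponentially small effect on the incoming waves in $|x|\geq R$. For large $R$, the two estimates therefore close. The decay rates follow from an approximate maximum principle and a Nash-type inequality.

\subsection{Resonance for $p>2$}

Three resonant wave trains of amplitude $\epsilon$ and wavenumber $\nu$ exchange energy in a time of order $(\epsilon\nu)^{-1}$, and viscosity damps them in a time of order $\nu^{-2}$. The exchange matters if $\nu\lesssim\epsilon$, and it requires trains of length at least $\epsilon^{-2}$. Trains of that length have $L^p$ norm $\epsilon^{1-2/p}$, which singles out $p=2$. Joly, M\'etivier and Rauch \cite{JMR} showed that resonance can amplify small solutions of inviscid conservation laws. We use a triangular variant of this mechanism, in which the driving wave is not depleted.

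\section{Linear stability in a weighted space}\label{s:linear}

We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. Using interior parabolic estimates \cite{LSU} for $\phi_j$, we fix $\gamma>0$ so that
\begin{equation}\label{gamma}
|a_j^\pm|\geq4\gamma,\qquad a_{j+1}^\pm-a_j^\pm\geq4\gamma,\qquad
|\bar u-u_\pm|+\sum_{k\leq2}|\partial_x^k\phi_{1,2}|\leq C\rme^{-2\gamma|x|}\quad(\pm x\geq0),
\end{equation}
and we set $\eta:=\gamma/20$.

\subsection{Spatial asymptotics of Floquet solutions}

\begin{Lemma}\label{l:tail}
Let $B$ be a constant matrix with real simple eigenvalues $b_j$, let $0\leq\eta_0<\alpha\leq\min|b_j|$, and let $\Re\sigma\geq0$. Suppose that $v\in C^2_x\cap C^1_t$ satisfies $v(x,t+T)=\rme^{\sigma T}v(x,t)$ and, for $x\geq0$ and $0\leq t\leq T$,
\[
|v_t+Bv_x-v_{xx}|\leq C\rme^{-\alpha x}(1+|v|+|v_x|),\qquad |v|+|v_x|\leq C\rme^{\eta_0x}.
\]
Suppose also that the eigencomponents of $v$ with $b_j<0$ are bounded there. Then there are $c>0$ and a constant vector $v_\infty$, which vanishes unless $\rme^{\sigma T}=1$, such that $|v-v_\infty|+|v_x|\leq C\rme^{-cx}$. The components of $v-v_\infty$ with $b_j<0$ are $\rmO(\rme^{-cx})$ for every $c<\alpha$. The mirror statement holds on $x\leq0$.
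\end{Lemma}

\begin{Proof}
Let $y$ be the component that belongs to $b=b_j$, multiplied by a cutoff that vanishes for $x\leq0$ and equals one for $x\geq1$. Then $y_t+by_x-y_{xx}=g$ on $\R$ with $g=\rmO(\rme^{-(\alpha-\eta_0)|x|})$. The temporal Fourier coefficients of $\rme^{-\sigma t}y$ and $\rme^{-\sigma t}g$ satisfy
\[
\lambda_ny_n+by_n'-y_n''=g_n,\qquad\lambda_n=\sigma+2\pi\rmi n/T,
\]
with characteristic roots $\nu_n^\pm=\frac b2\pm(\frac{b^2}4+\lambda_n)^{1/2}$. There is a $c_0>0$ such that the square root has real part at least $\frac{|b|}2+c_0$ whenever $\lambda_n\neq0$. For these $n$, the decaying Green's function $G_n$ obeys $|G_n(x)|\leq C\rme^{-c_0|x|}$, uniformly in $n$. Moreover $y_n=G_n*g_n$: the mode $\rme^{\nu_n^-x}$ is excluded at $-\infty$, while $\rme^{\nu_n^+x}$ is excluded at $+\infty$ by $\eta_0<b$ if $b>0$ and by boundedness if $b<0$. If $\lambda_n=0$, then $y_n'$ equals $\int_x^\infty\rme^{b(x-s)}g_n\,\rmd s$ for $b>0$ and $-\int_{-\infty}^x\rme^{b(x-s)}g_n\,\rmd s$ for $b<0$, so that $y_n$ converges exponentially to a constant $y_\infty$. If no $\lambda_n$ vanishes, we set $y_\infty=0$.

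By Young's inequality and Parseval's identity, $\rme^{cx}(y-y_\infty)\in L^2(\R^+\times(0,T))$ for some $c>0$, and interior estimates give the pointwise bound. In particular, $v$ and $v_x$ are bounded, so $g=\rmO(\rme^{-\alpha|x|})$. If $b<0$ and $0<c<\alpha$, then $\|\rme^{cx}G_n\|_1$ is bounded uniformly in $n$, and repeating the last step gives the final assertion.
\end{Proof}

\subsection{The spectral gap}

Choose a smooth invertible matrix $W(x)$ whose $j$th row is $\exp(-\eta\sgn(a_j^\pm)x)(l_j^\pm)^\top$ for $\pm x\geq1$. This is possible after changing the signs of $l_1^+$ and $r_1^+$ if necessary. Let $X$ be the Hilbert space with norm $\|v\|_X=\|Wv\|_2$, so that
\begin{equation}\label{Xnorm}
C^{-1}\|\rme^{-\eta|x|}v\|_2\leq\|v\|_X\leq C\|\rme^{\eta|x|}v\|_2.
\end{equation}

\begin{Proposition}\label{p:gap}
The space $E_0=\Span\{\phi_1(\cdot,0),\phi_2(\cdot,0)\}$ has dimension two, and the operator induced by $\Phi$ on $X/E_0$ has spectral radius less than one.
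\end{Proposition}

\begin{Proof}
The function $y=Wv$ satisfies a parabolic system with bounded coefficients, which for $\pm x\geq1$ reads
\[
\partial_ty_j=\partial_x^2y_j+(2\eta\sgn a_j^\pm-a_j^\pm)\partial_xy_j-\eta(|a_j^\pm|-\eta)y_j+\rmO\big(\rme^{-\gamma|x|}(|y|+|y_x|)\big).
\]
With $\kappa=\eta(4\gamma-\eta)$, we obtain
\[
\frac{\rmd}{\rmd t}\|y\|_2^2+\|y_x\|_2^2\leq-2\kappa\|y\|_2^2+C\|\rme^{-\gamma|x|/2}y\|_2^2.
\]
The map $y(0)\mapsto\rme^{-\gamma|x|/2}y$ is compact from $L^2(\R)$ into $L^2(\R\times(0,T))$, by the Aubin--Lions lemma. Hence $\Phi^*\Phi\leq\rme^{-2\kappa T}+K$ on $X$ with $K$ compact, and the essential norm of $\Phi$ is at most $\rme^{-\kappa T}$. Outside the disk of that radius, the spectrum consists of isolated eigenvalues of finite multiplicity.

Let $v$ be the solution generated by an eigenfunction with eigenvalue $\rme^{\sigma T}$, where $\Re\sigma\geq0$. By parabolic smoothing, $Wv$ and $(Wv)_x$ are bounded for $0\leq t\leq T$. Lemma~\ref{l:tail} shows that $v$ converges exponentially to constants $v_\pm$. These are combinations of outgoing eigenvectors, since the incoming components decay. If $\rme^{\sigma T}\neq1$, then $v_\pm=0$, which contradicts (S1). If $\rme^{\sigma T}=1$, then $\int_0^T(v_x-Av)\,\rmd t$ does not depend on $x$, so that $A_+v_+=A_-v_-$. By (S3), $v_\pm=0$, and $v$ is localized.

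Let $\psi_1\neq0$ be a constant vector orthogonal to all outgoing right eigenvectors. The matrix with entries $\int_0^T\langle\psi_i,\phi_j\rangle\,\rmd t$ is triangular, because $\int_0^T\phi_2\,\rmd t=0$, and it is invertible by (S3) and (S4). Thus $\phi_1$ and $\phi_2$ are independent, and (S2) gives $\ker(\Phi-1)=E_0$.

It remains to exclude Jordan chains. Suppose that a solution $v$ in $X$ satisfies $v(T)=v(0)+T\phi(0)$ with $\phi\in\Span\{\phi_1,\phi_2\}$. Then $\tilde v=v-t\phi$ is periodic and solves $\tilde v_t=\cL\tilde v-\phi$. By Lemma~\ref{l:tail}, it has outgoing limits $\tilde v_\pm$. For $\psi=\psi_1,\psi_2$, we have
\[
\partial_t(\psi\cdot\tilde v)=\partial_x(\psi\cdot\tilde v_x-\psi_x\cdot\tilde v-\psi\cdot A\tilde v)-\psi\cdot\phi.
\]
As $x\to\pm\infty$, we have $\psi_x\to0$ by interior estimates, and the limit of $\psi$ is orthogonal to $A_\pm\tilde v_\pm$. Integration gives $\int_0^T\langle\psi_i,\phi\rangle\,\rmd t=0$ for $i=1,2$, and so $\phi=0$.
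\end{Proof}

\begin{Corollary}\label{c:decay}
Let $\cK v:=\phi_1\langle\phi_1,v\rangle+\phi_2\langle\phi_2,v\rangle$. There are $C,\kappa_0>0$ such that the solutions of $v_t=(\cL-\cK)v$ satisfy $\|v(t)\|_X\leq C\rme^{-\kappa_0(t-s)}\|v(s)\|_X$ for $t\geq s$.
\end{Corollary}

\begin{Proof}
Each solution differs from the solution of \eqref{linearized} with the same initial value by a term $\sum c_j(t)\phi_j$. Hence the period map leaves $E_0$ invariant and agrees with $\Phi$ on $X/E_0$. A solution $v=\sum c_j(t)\phi_j$ that starts in $E_0$ is given by $\dot c_j=-\langle\phi_j,v\rangle$, so that $\frac{\rmd}{\rmd t}|c|^2=-2\|v\|_2^2$. If $|c(T)|=|c(0)|$, then $v(0)=0$ and thus $c(0)=0$. The period map is therefore a strict contraction on $E_0$, and its spectral radius on $X$ is less than one.
\end{Proof}

\section{Modulation and far-field estimates}\label{s:far}

\subsection{The modulated equation}

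Fix $p\in[1,2]$. For $v_0\in L^p\cap L^\infty$, equation \eqref{main} has a unique local bounded solution. It is classical for $t>0$, it persists as long as it remains bounded, and $u-\bar u$ is continuous in time with values in $L^p$. We define $v$ by \eqref{defv} and $\zeta$ by
\begin{equation}\label{defzeta}
\dot q=-\langle\phi_1,v\rangle,\qquad\dot\tau=-\langle\phi_2,v\rangle,\qquad\zeta(0)=0.
\end{equation}
This is an ordinary differential equation for $\zeta$. Its right-hand side is Lipschitz in $(q,\tau)$, as one sees by using \eqref{main} and moving all derivatives onto $\phi_j$. With $\beta(t):=1+\dot\tau(t)$, we find
\begin{equation}\label{veq}
v_t=\beta\,[v_x-f(\bar u+v)+f(\bar u)]_x+\dot qv_x-\cK v.
\end{equation}
Throughout \S\ref{s:far} and \S\ref{s:nonlinear}, we work on an interval $[0,t_*)$ on which
\begin{equation}\label{boot}
\max\{\|v(t)\|_p,\|v(t)\|_\infty\}\leq\epsilon,
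\end{equation}
where $\epsilon$ is small. In particular, $|\dot\zeta|\leq C\epsilon$ and $\frac12\leq\beta\leq\frac32$. Since \eqref{boot} implies $\|v\|_2\leq\epsilon$, every estimate below also holds with $2$ in place of $p$. Constants $C$ depend only on $f$, $\bar u$ and $p$, while constants $C_\epsilon$ may also depend on $\epsilon$.

Define $R$ by $\rme^{-\gamma R}=\epsilon$, and let $P^\pm$ be the spectral projection of $A_\pm$ onto its incoming eigenspaces. We measure the perturbation near the core, and the incoming waves, by
\[
\ell(t):=\|\rme^{-\eta|x|}v(t)\|_2,\qquad\lin(t):=\sum_\pm\|\rme^{-\eta|x|}P^\pm v(t)\|_{L^1(\pm x\geq R)}.
\]
Given $2\leq t_0<t_1<t_*$, we write $I=[t_0,t_1]$ and $I'=[t_0-1,t_1]$, and $\iint$ denotes integration over $\R\times I$.

\begin{Lemma}\label{l:smooth}
For $0\leq s<t\leq s+2$ and $p\leq r\leq r'\leq\infty$, we have
\begin{equation}\label{short}
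\|v(t)\|_{r'}\leq C(t-s)^{-\frac12(\frac1r-\frac1{r'})}\|v(s)\|_r.
\end{equation}
For $t\geq2$ and $k\leq2$, we have
\begin{equation}\label{smooth}
\|\partial_x^kv(t)\|_{L^p\cap L^\infty}\leq C\epsilon,\qquad
\|\rme^{-\eta|x|}\partial_x^kv(t)\|_{L^2\cap L^\infty}+|\dot\zeta(t)|\leq C\ell(t-1).
\end{equation}
\end{Lemma}

\begin{Proof}
Write \eqref{veq} as $v_t=\beta v_{xx}+(Bv)_x-\cK v$ with $B=\dot q-\beta\int_0^1f_u(\bar u+\theta v)\,\rmd\theta$. The matrix $B$ is bounded. So are $B_x$ and $B_{xx}$ for $t\geq1$, by interior estimates for \eqref{main}. Duhamel's formula for the Gaussian kernel of $\partial_t-\beta(t)\partial_x^2$ gives
\[
\|v(t)\|_{r'}\leq C(t-s)^{-\frac12(\frac1r-\frac1{r'})}\|v(s)\|_r+C\int_s^t(t-t')^{-\frac12}\|v(t')\|_{r'}\,\rmd t',
\]
and \eqref{short} follows from the singular Gronwall inequality. The same argument works for $(r,r')=(1,\infty)$ with the weight $\omega=\rme^{-\gamma|x-x_0|}$ in all norms. It is uniform in $x_0$, because $\|\omega\phi_j\|_\infty\|\phi_j/\omega\|_1\leq C$. For $s\geq1$, differentiating Duhamel's formula shows likewise that the evolution maps weighted $W^{k-1,\infty}$ into weighted $W^{k,\infty}$ with norm at most $C(t-s)^{-1/2}$, for $k=1,2$. Composing these three bounds, we obtain
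\[
|\partial_x^kv(x_0,t)|\leq C\int_\R\rme^{-\gamma|x_0-y|}|v(y,t-1)|\,\rmd y,\qquad t\geq2,\quad k\leq2.
\]
Young's inequality and $|\dot\zeta|\leq C\ell$ now give \eqref{smooth}.
\end{Proof}

\subsection{Wave coordinates}

Let $\chi_-+\chi_+=1$ be a smooth partition of unity with $\chi_\pm=1$ for $\pm x\geq1$. We treat the state $u_+$ and often omit the index $+$; the state $u_-$ is symmetric. The function $U=u_++\chi_+v$ satisfies
\begin{equation}\label{Ueq}
U_t=\beta\,[U_x-f(U)]_x+\dot qU_x+h
\end{equation}
on the whole line. Here $h=0$ for $x\leq-1$, and $h=\beta[f(u_++v)-f(\bar u+v)+f(\bar u)]_x-\cK v$ for $x\geq1$. By \eqref{gamma} and \eqref{smooth}, we have for $t\geq2$
\begin{equation}\label{hbound}
|h|\leq C\rme^{-2\gamma|x|}(|v|+|v_x|+|\dot\zeta|)\leq C\rme^{-(2\gamma-\eta)|x|}\ell(t-1).
\end{equation}

Extend $r_j^+$ to a $C^2$ field of eigenvectors of $f_u$ near $u_+$. Let $s\mapsto u_++\Gamma_j(s)$ be its integral curve with $\Gamma_j(0)=0$, and let $\lambda_j(s)$ be the eigenvalue along this curve. We define $z=(z_1,\dots,z_N)$ by
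\[
U=u_++\Gamma(z),\qquad\Gamma(z):=\sum_j\Gamma_j(z_j)=\sum_jz_jr_j^++\rmO(|z|^2).
\]
At a point $z=se_j$ of the $j$th axis, the $j$th column of $(D\Gamma)^{-1}f_u(U)D\Gamma$ equals $\lambda_j(s)e_j$. Hence \eqref{Ueq} becomes
\begin{equation}\label{zeq}
\partial_tz_i+(\beta\lambda_i(z_i)-\dot q)\partial_xz_i-\beta\partial_x^2z_i=\beta\sum_jb_{ij}(z)\partial_xz_j+\rmO(|z_x|^2+|h|),
\end{equation}
where $b_{ij}\in C^2$ vanishes on the $j$th axis. For $p\leq r\leq2$, define
\[
\mathcal T_r:=\sum_{j,k,l:\;k\neq l}\mathbf 1_{\{|z_j|\leq|z_l|\}}|z_l|^{r-1}|z_k||\partial_xz_j|,\qquad
S_r:=\mathcal T_r+|z|^{r-1}(|z_x|^2+|h|),
\]
with the convention $0^0=1$.

\begin{Lemma}\label{l:entropy}
Let $G$ be even, convex and $C^2$ away from zero, with $G(0)=0$ and $|G'(s)|+|sG''(s)|\leq4|s|^{r-1}$. Then, for $t\geq2$ and in the sense of distributions,
\begin{equation}\label{entropy}
\partial_tG(z_i)+\partial_xJ-\beta\partial_x^2G(z_i)+\beta\mathbf 1_{\{z_i\neq0\}}G''(z_i)(\partial_xz_i)^2\leq CS_r,
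\end{equation}
where $|J-a_iG(z_i)|\leq C\epsilon|z_i|^r$ and $C$ is independent of $G$. If $G\in C^2(\R)$, then the left-hand side is bounded by $CS_r$ in modulus.
\end{Lemma}

\begin{Proof}
First let $G\in C^2(\R)$, and multiply \eqref{zeq} by $G'(z_i)$. Write $b_{ij}(z)=b_{ij}(z_ie_i)+\tilde b_{ij}(z)$, so that $\tilde b_{ij}$ vanishes on both the $i$th and the $j$th axis. Choose $l\in\{i,j\}$ with $|z_l|=\max\{|z_i|,|z_j|\}$. Then $|\tilde b_{ij}|\leq C\sum_{k\neq l}|z_k|$, and hence $|G'(z_i)\tilde b_{ij}\partial_xz_j|\leq C\mathcal T_r$.

Next, the function $\theta_{ij}(s):=G'(s)b_{ij}(se_i)$ vanishes for $j=i$ and satisfies $|\theta_{ij}|\leq C|s|^r$ and $|\theta_{ij}'|\leq C|s|^{r-1}$. Thus
\[
\theta_{ij}(z_i)\partial_xz_j=\partial_x(\theta_{ij}(z_i)z_j)-\theta_{ij}'(z_i)z_j\partial_xz_i=\partial_x(\theta_{ij}(z_i)z_j)+\rmO(\mathcal T_r).
\]
Since $\partial_xz_i=0$ almost everywhere on $\{z_i=0\}$, the claim follows with
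\[
J=\int_0^{z_i}(\beta\lambda_i(s)-\dot q)G'(s)\,\rmd s-\beta\sum_{j\neq i}\theta_{ij}(z_i)z_j.
\]
For general $G$, the functions $G(\sqrt{s^2+\varsigma^2})-G(\varsigma)$ are convex and $C^2$, and they obey the same bound with $8$ in place of $4$. We let $\varsigma\to0$ and use Fatou's lemma for the dissipation term.
\end{Proof}

\subsection{Flux and interaction estimates}

The second part of the next lemma is a version of the transversal interaction estimate in \cite[\S7]{BB}. Let $K(s):=\min\{1,\rme^{\gamma s}\}$.

\begin{Lemma}\label{l:transport}
Let $\rho\geq0$ be bounded and continuous on $\R\times I$, and Lipschitz in $t$ with values in $L^1$. Assume that $\rho_t+(c\rho)_x-\beta\rho_{xx}\leq S$, where $c$ is bounded and $S\geq0$ is integrable.
\begin{enumerate}[(i)]
\item If $c\leq-3\gamma$, then $\int_I\rho(x_0,t)\,\rmd t\leq C\big(\|\rho(t_0)\|_1+\iint K(x-x_0)S\big)$ for every $x_0$.
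\item If $\tilde\rho$ satisfies the same assumptions with a speed $\tilde c$ such that $\inf\tilde c-\sup c\geq3\gamma$, then
\[
\iint\rho\tilde\rho\leq C\sup_I(\|\rho\|_1+\|\tilde\rho\|_1)\Big(\|\rho(t_0)\|_1+\iint S\Big).
\]
\end{enumerate}
\end{Lemma}

\begin{Proof}
We have $K'\geq0$ and $K''=\gamma K'-\gamma\delta_0$. The following computations are justified by mollifying $K$. In case (i), $c+\beta\gamma\leq0$, so that
\[
\frac{\rmd}{\rmd t}\int K(x-x_0)\rho\,\rmd x\leq-\beta\gamma\rho(x_0,t)+\int K(x-x_0)S\,\rmd x.
\]
In case (ii), set $Q(t)=\int_{\R^2}K(x-y)\rho(x)\tilde\rho(y)\,\rmd x\,\rmd y$. Then
\[
\dot Q\leq\int_{\R^2}[c(x)-\tilde c(y)+2\beta\gamma]K'(x-y)\rho(x)\tilde\rho(y)\,\rmd x\,\rmd y-2\beta\gamma\int\rho\tilde\rho\,\rmd x+(\|\rho\|_1+\|\tilde\rho\|_1)\|S\|_1,
\]
and the first term is nonpositive. Both claims follow upon integrating over $I$.
\end{Proof}

Set $\cM_p:=\|z(t_0)\|_p^p+\iint S_p$, which is finite by \eqref{smooth}. We write $\cM_p^\pm$ and $z^\pm$ when both end states are involved.

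\begin{Proposition}\label{p:far}
If $\epsilon$ is sufficiently small, then
\begin{align}
\sup_I\|v\|_p^p+\sum_\pm\Big(\cM_p^\pm+\iint|z^\pm_x|^2\Big)+\iint|v_x|^2&\leq C\big(\|v(t_0)\|_p^p+\|\ell\|^p_{L^p(I')}\big),\label{far1}\\
\|\lin\|_{L^p(I)}&\leq C\big(\|v(t_0)\|_p+\epsilon^{\frac12}\|\ell\|_{L^p(I')}\big).\label{far2}
\end{align}
\end{Proposition}

\begin{Proof}
We integrate \eqref{entropy} with $G(s)=|s|^r$ and use $S_r\leq C\epsilon^{r-p}S_p$. This gives
\begin{equation}\label{diss}
\sup_I\|z\|_p^p\leq C\cM_p,\qquad(r-1)\iint|z_j|^{r-2}(\partial_xz_j)^2\leq C\epsilon^{r-p}\cM_p\quad(p\leq r\leq2),
\end{equation}
where the set $\{z_j=0\}$ is omitted from the integral. By Lemma~\ref{l:entropy}, the densities $|z_i|^p$ meet the assumptions of Lemma~\ref{l:transport} with $S=CS_p$ and speeds $a_i+\rmO(\epsilon)$. Therefore
\begin{equation}\label{inter}
\iint|z_k|^p|z_l|^p\leq C\epsilon^p\cM_p\qquad(k\neq l).
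\end{equation}

We claim that $\iint\mathcal T_p\leq C\epsilon\cM_p$. Let $k\neq l$ and $0<|z_j|\leq|z_l|$. If $p>1$, then
\[
|z_l|^{p-1}|z_k||\partial_xz_j|\leq C\epsilon^{1-\frac p2}\big(|z_j|^{p-2}(\partial_xz_j)^2\big)^{\frac12}\big(|z_k|^p|z_l|^p\big)^{\frac12},
\]
and the claim follows from \eqref{diss} and \eqref{inter}. This step is where $p\leq2$ is essential. If $p=1$, we use instead
\[
|z_k||\partial_xz_j|\leq\big(|z_j|^{-\frac23}(\partial_xz_j)^2\big)^{\frac12}\big(|z_k||z_l|\big)^{\frac13}\big(|z_k|^4\big)^{\frac16}.
\]
The elementary inequality
\begin{equation}\label{GN}
\|g\|_\infty^{p+2}\leq C\|g\|_p^p\|g_x\|_2^2
\end{equation}
with $p=1$ gives $\|z\|_4^4\leq C\|z\|_1^2\|z_x\|_2^2$. Hence $\iint|z|^4\leq C\epsilon^3\cM_1$, by \eqref{diss} with $r=2$. H\"older's inequality, \eqref{inter} and \eqref{diss} with $r=\frac43$ now give
\[
\iint\mathcal T_1\leq C(\epsilon^{\frac13}\cM_1)^{\frac12}(\epsilon\cM_1)^{\frac13}(\epsilon^3\cM_1)^{\frac16}=C\epsilon\cM_1,
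\]
as claimed. Using \eqref{diss} with $r=2$ once more, together with \eqref{smooth} and \eqref{hbound}, we arrive at
\begin{equation}\label{sources}
\iint(\mathcal T_p+|z|^{p-1}|z_x|^2)\leq C\epsilon\cM_p,\qquad\iint\rme^{\gamma|x|}|z|^{p-1}|h|\leq C\|\ell\|_{L^p(I')}^p.
\end{equation}
For small $\epsilon$, it follows that $\cM_p\leq C(\|v(t_0)\|_p^p+\|\ell\|^p_{L^p(I')})$. Since $v=\Gamma^+(z^+)+\Gamma^-(z^-)$, this and \eqref{diss} prove \eqref{far1}.

Now let $a_i^+<0$ and $x_0\geq R$. Then $K(x-x_0)\leq\min\{1,\epsilon\rme^{\gamma|x|}\}$, so Lemma~\ref{l:transport}(i) and \eqref{sources} give
\[
\int_I|z_i(x_0,t)|^p\,\rmd t\leq C\big(\|v(t_0)\|_p^p+\epsilon\|\ell\|_{L^p(I')}^p\big).
\]
For $x\geq R$, we have $P^+v=\sum_{a_i^+<0}z_ir_i^++\rmO(|v|^2)$, and $\|\rme^{-\eta|x|}|v|^2\|_1\leq\epsilon\ell$. Minkowski's inequality and $\epsilon^{1/p}\leq\epsilon^{1/2}$ yield \eqref{far2}.
\end{Proof}

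\section{Nonlinear stability}\label{s:nonlinear}

\subsection{The estimate near the core and global existence}

The next lemma bounds $\ell$ in terms of $\lin$. The point is that its loss $\epsilon^{-2/5}$ is outweighed by the gain $\epsilon^{1/2}$ in \eqref{far2}.

\begin{Lemma}\label{l:core}
If $\epsilon$ is sufficiently small, then, for $1\leq r\leq\infty$,
\[
\|\ell\|_{L^r(I')}\leq C\epsilon^{-\frac25}\Big(\sup_{[t_0-1,t_0]}\ell+\|\lin\|_{L^r(I)}\Big).
\]
\end{Lemma}

\begin{Proof}
We remove the distant incoming waves with the matrix
\[
\cC(x):=1-\chi_+(x-R-1)P^+-\chi_-(x+R+1)P^-.
\]
It is the identity for $|x|\leq R$ and projects onto the outgoing eigenspaces for $|x|\geq R+1$. Since $\rme^{2\eta R}=\epsilon^{-1/10}$, we have $\|\cC g\|_X\leq C\epsilon^{-1/10}\|\rme^{-\eta|x|}g\|_2$. Equation \eqref{veq} has the form $v_t=(\cL-\cK)v+\mathcal N$ with $|\mathcal N|\leq C\epsilon(|v|+|v_x|+|v_{xx}|)$. Hence
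\[
(\cC v)_t=(\cL-\cK)\cC v+F,\qquad F=[\cC,\cL-\cK]v+\cC\mathcal N.
\]
Let $k(t)=\sum_\pm\|\rme^{-\eta|x|}P^\pm v\|_{H^1(\pm x\geq R)}$. Using \eqref{Xnorm} and \eqref{smooth}, we estimate the parts of $F$ in $X$.
\begin{itemize}
\item On $\pm x>0$, the matrix $P^\pm$ commutes with $A_\pm$. Thus $[\cC,\partial_x^2-A_\pm\partial_x]v$ is supported in $R\leq|x|\leq R+1$ and involves only $P^\pm v$ and $P^\pm v_x$. Its norm is at most $C\epsilon^{-1/10}k(t)$.
\item The rest of $[\cC,\cL]v$ is supported in $|x|\geq R$ and bounded by $C\rme^{-2\gamma|x|}(|v|+|v_x|)$. Its norm is at most $C\epsilon\ell(t-1)$. By \eqref{gamma}, so is that of $[\cC,\cK]v=(\cC-1)\cK v-\cK(\cC-1)v$.
\item The norm of $\cC\mathcal N$ is at most $C\epsilon^{9/10}\ell(t-1)$.
\end{itemize}
On a half-line, $\|g\|_{H^1}\leq C(\theta\|g\|_{H^2}+\theta^{-3/2}\|g\|_{L^1})$ for $0<\theta\leq1$. With $\theta=\epsilon^{1/5}$, this gives $k(t)\leq C(\epsilon^{1/5}\ell(t-1)+\epsilon^{-3/10}\lin(t))$. Altogether,
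\[
k(t)+\|F(t)\|_X\leq C\big(\epsilon^{\frac1{10}}\ell(t-1)+\epsilon^{-\frac25}\lin(t)\big).
\]
Since $\ell\leq C(\|\cC v\|_X+k)$, Corollary~\ref{c:decay}, Duhamel's formula and Young's inequality give
\[
\|\ell\|_{L^r(I)}\leq C\big(\epsilon^{-\frac1{10}}\ell(t_0)+\epsilon^{\frac1{10}}\|\ell\|_{L^r(I')}+\epsilon^{-\frac25}\|\lin\|_{L^r(I)}\big).
\]
We add the contribution of $[t_0-1,t_0]$ and absorb the middle term.
\end{Proof}

By \eqref{short}, both $\|v(t_0)\|_p$ and $\sup_{[t_0-1,t_0]}\ell$ are at most $C\|v(t_0-2)\|_p$. We insert \eqref{far2} into Lemma~\ref{l:core} with $r=p$ and absorb the term $C\epsilon^{1/10}\|\ell\|_{L^p(I')}$. Together with \eqref{far1}, this gives
\begin{equation}\label{apriori}
\sup_I\|v\|_p^p+\|\ell\|_{L^p(I')}^p+\sum_\pm\Big(\cM_p^\pm+\iint|z_x^\pm|^2\Big)+\iint|v_x|^2\leq C_\epsilon\|v(t_0-2)\|_p^p.
\end{equation}
Take $t_0=2$ and use \eqref{short} again. If $\|v_0\|_p+\|v_0\|_\infty\leq\delta$, we obtain
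\begin{equation}\label{global}
\|v(t)\|_p\leq C_\epsilon\|v_0\|_p,\qquad\|v(t)\|_\infty\leq C_\epsilon\delta\qquad(0\leq t<t_*).
\end{equation}
If $\delta$ is small, depending on $\epsilon$, then \eqref{boot} holds for short times by the local theory, and \eqref{global} improves it by a factor of two. Both $u$ and $\zeta$ can be continued as long as \eqref{boot} holds, and the norms in \eqref{boot} are continuous for $t>0$. We may therefore take $t_*=\infty$. Since $t+\tau(t)\geq t/2$, the solution $u$ is global.

\subsection{An approximate maximum principle}

\begin{Proposition}\label{p:max}
If first $\epsilon$ and then $\delta$ are chosen sufficiently small, then $\|v(t)\|_\infty\leq C_\epsilon\|v(s)\|_\infty$ for all $0\leq s\leq t$.
\end{Proposition}

\begin{Proof}
By \eqref{short}, it suffices to prove that $m\leq C_\epsilon m_0$, where
\[
m:=\sup_{I'}\|v\|_\infty,\qquad m_0:=\sup_{[t_0-1,t_0]}\|v\|_\infty.
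\]
We may assume that $m>0$. Set $\Lambda:=\sup_{I'}\ell\leq Cm$. We fix $i$ and bound $y:=l_i^+\cdot\chi_+v$ from above. Lower bounds follow by reversing the signs of $r_i^+$ and $l_i^+$.

\emph{Step 1: an almost scalar conservation law.} With a large constant $C_1$ to be chosen, let
\[
\mu:=C_1(m_0+\epsilon m)\quad\mbox{if }a_i<0,\qquad\mu:=C_1(m_0+\epsilon m+\Lambda)\quad\mbox{if }a_i>0.
\]
In Steps 1--3, the constants $C$ do not depend on $C_1$, and $\epsilon$ is small depending on $C_1$. Let $u_*=u_++\Gamma_i(\mu)$, let $l_*=l_i^++\rmO(\mu)$ be the $i$th left eigenvector of $f_u(u_*)$, and set $w=l_*\cdot(U-u_*)$. Then
\begin{equation}\label{wy}
|w-(y-\mu)|\leq C\mu(m+\mu)\leq\mu/2.
\end{equation}
With $z'=(z_j)_{j\neq i}$, the pair $(w,z')$ is a system of $C^3$ coordinates on a fixed neighborhood of $u_+$, and its origin is $u_*$. The function $F(w,z'):=l_*\cdot(f(U)-f(u_*))-\lambda_i(\mu)w$ vanishes at the origin together with its gradient. Write $F(w,z')=F(0,z')+wF_1(w,z')$. Then \eqref{Ueq} gives
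\[
w_t+(cw)_x-\beta w_{xx}=n_x+l_*\cdot h,\qquad c=\beta(\lambda_i(\mu)+F_1)-\dot q,\qquad n=-\beta F(0,z').
\]
With $c_0(t):=\beta a_i-\dot q$, we have
\[
|n|\leq C|z'|^2\leq Cm^2,\qquad|c-c_0|\leq C(m+\mu),\qquad|c_x|\leq C\epsilon.
\]

\emph{Step 2: the effect of the other families.} Let $\mathcal P=\partial_t+c\partial_x-\beta\partial_x^2$, and let $\xi$ be the bounded solution of $\mathcal P\xi=n$ on $\R\times I$ with $\xi(t_0)=0$. By Lemma~\ref{l:entropy} with $G(s)=s^2$,
\[
\partial_t(z_j^2)+\partial_x(c_jz_j^2)-\beta\partial_x^2(z_j^2)=\Sigma_j,\qquad c_j=a_j+\rmO(\epsilon),\qquad|\Sigma_j|\leq C(S_2+|z_x|^2).
\]
Define
\[
Q_j=\int_{-\infty}^xz_j^2+\int_{t_0}^t\|\Sigma_j\|_1\quad(j<i),\qquad Q_j=\int_x^\infty z_j^2+\int_{t_0}^t\|\Sigma_j\|_1\quad(j>i).
\]
Then $\mathcal PQ_j\geq|c-c_j|z_j^2\geq3\gamma z_j^2$. By \eqref{global} and by \eqref{apriori} with exponent $2$, we have $0\leq Q_j\leq C_\epsilon\delta^2\leq\epsilon^2$ for small $\delta$. The maximum principle gives $|\xi|\leq C\sum_{j\neq i}Q_j\leq C\epsilon^2$.

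Next, apply Duhamel's formula to $\xi_t+c_0\xi_x-\beta\xi_{xx}=n-(c-c_0)\xi_x$ on $[\max\{t_0,t-\Delta\},t]$. With $m_1=\sup_I\|\xi_x\|_\infty$, we find
\[
m_1\leq C\Delta^{-\frac12}\epsilon^2+C\Delta^{\frac12}\big(m^2+(m+\mu)m_1\big).
\]
We choose $\Delta=(\epsilon/m)^2$. Since $\mu\leq CC_1m$, the last term can be absorbed, and $|\xi_x|\leq C\epsilon m$.

\emph{Step 3: comparison.} The function $\tilde w=w-\xi_x$ satisfies $\tilde w_t+(c\tilde w)_x-\beta\tilde w_{xx}=l_*\cdot h$. Let $H(x)=-\sgn(a_i)C_2\Lambda\rme^{-\gamma x}$. Since $|c|\geq3\gamma$, the bound \eqref{hbound} shows that
\[
(cH)_x-\beta H_{xx}\geq\gamma^2C_2\Lambda\rme^{-\gamma x}\geq|l_*\cdot h|
\]
for a suitable constant $C_2$ that does not depend on $C_1$. On the parabolic boundary of $[-1,\infty)\times I$, we have $y\leq Cm_0$, since $y=0$ at $x=-1$. There, \eqref{wy} gives $\tilde w\leq C(m_0+\epsilon m)-\mu/2\leq H$, once $C_1$ is large. By the comparison principle, $\tilde w\leq H$ on $[-1,\infty)\times I$, and so
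\begin{equation}\label{ybound}
y\leq\tfrac32\mu+C\epsilon m+H(x)\qquad\mbox{for }x\geq-1.
\end{equation}

\emph{Step 4: conclusion.} Now fix $C_1$, and apply \eqref{ybound} to all components at both end states. This gives $m\leq C(m_0+\epsilon m+\Lambda)$. For incoming components, $\mu$ does not contain $\Lambda$, and $H\leq C\epsilon m$ for $x\geq R$. Hence $\lin\leq C(m_0+\epsilon m)$ on $I$. Lemma~\ref{l:core} with $r=\infty$ yields $\Lambda\leq C\epsilon^{-2/5}(m_0+\epsilon m)$. Thus $m\leq C\epsilon^{-2/5}m_0+C\epsilon^{3/5}m$, which proves the claim.
\end{Proof}

\subsection{Proof of Theorem~\ref{t:main}}

We fix $\epsilon$ and $\delta$ as above and no longer indicate the dependence of constants on $\epsilon$. Proposition~\ref{p:max} gives the second bound in \eqref{rates}. We may assume that $E:=\|v_0\|_p>0$. For $t\geq8$, we use in turn Proposition~\ref{p:max}, \eqref{GN}, and \eqref{apriori} with exponent $2$, each time together with \eqref{global}:
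\[
t\|v(t)\|_\infty^{p+2}\leq C\int_{\frac t2+2}^t\|v\|_\infty^{p+2}\,\rmd s\leq CE^p\int_{\frac t2+2}^t\|v_x\|_2^2\,\rmd s\leq CE^p\|v(\tfrac t2)\|_2^2\leq CE^{2p}\|v(\tfrac t2)\|_\infty^{2-p}.
\]
Thus $\Theta(t):=t^{1/(2p)}\|v(t)\|_\infty/E$ satisfies $\Theta(t)\leq C\Theta(t/2)^{(2-p)/(2+p)}$ for $t\geq8$. By \eqref{short}, $\Theta\leq C$ on $(0,8]$. The exponent is less than one, so $\Theta\leq C$ on $(0,\infty)$. Interpolation with \eqref{global} completes the proof of \eqref{rates}.

By \eqref{defzeta}, $|\dot\zeta|$ is bounded by a multiple of each of $\ell$, $\|v\|_p$ and $\|v\|_\infty$. Hence \eqref{phase} follows from \eqref{apriori} and \eqref{rates}. For $p=1$, it shows that $\zeta$ converges.

Finally, let $p>1$. For $\theta>0$, define the even function $G_\theta$ by $G_\theta(0)=0$ and $G_\theta'(s)=p(\frac{\theta s}{\theta+s})^{p-1}$ for $s>0$. It meets the assumptions of Lemma~\ref{l:entropy} with $r=p$. Moreover, $G_\theta(s)\leq|s|^p$ for all $s$, $G_\theta(s)\geq\frac12|s|^p$ for $|s|\leq\theta$, and $G_\theta\to0$ pointwise as $\theta\to0$. Since $\|z(t)\|_\infty\to0$, integrating \eqref{entropy} gives
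\[
\limsup_{t\to\infty}\|z_i(t)\|_p^p\leq2\int_\R G_\theta(z_i(x,t_0))\,\rmd x+C\int_{t_0}^\infty\!\int_\R S_p\,\rmd x\,\rmd t.
\]
The last integral is finite by \eqref{apriori}. Letting first $\theta\to0$ and then $t_0\to\infty$, we conclude that $\|v(t)\|_p\to0$.\hspace*{\fill}$\square$

\begin{Remark}\label{r:stationary}
Let $\bar u$ be a stationary Lax shock that satisfies (S3). Suppose that, on $L^2$, the operator $\cL$ has kernel $\Span\{\bar u_x\}$ and no nonzero eigenvalue with nonnegative real part. Then Theorem~\ref{t:main} holds with $\tau=0$. Indeed, one chooses any $T>0$ and deletes $\phi_2$, $\psi_2$ and $\tau$ from \S\ref{s:linear}--\S\ref{s:nonlinear}.
\end{Remark}

\section{Examples and optimality}\label{s:examples}

The parameters $\kappa,\delta,\mu,\epsilon$ of this section are unrelated to those used earlier.

\subsection{Proof of Theorem~\ref{t:example}}

We write $u=(u_1,w)\in\R\times\R^2$, identify $\R^2$ with $\mathbb C$, and take
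\begin{equation}\label{flux}
f(u_1,w)=\big(u_1^2,\;a(u_1)w+\delta Dw+\mu\,n(u_1,w)\big),\qquad a(u_1)=2-\frac{2(1-u_1^2)}{1+\kappa+u_1}.
\end{equation}
Here $D=\mathrm{diag}(1,2)$, and $\kappa\in\mathbb C\setminus\{0\}$ has $\frac\pi4\leq\arg\kappa\leq\frac{3\pi}4$, so that $a$ is smooth on $\R$. The function $n$ will vanish unless $u_1$ is near zero. We choose $|\kappa|$, $\delta>0$ and $\mu>0$ small, in this order.

The first equation has the shock $\bar u_1=-\tanh x$. At $u_\pm=(\mp1,0)$, we have $A_\pm=\mathrm{diag}(\mp2,2+\delta,2+2\delta)$, so Hypothesis~\ref{H1} and (S3) hold. We shall use the classical fact that $\mathcal H=\partial_x^2-1+2\sech^2x$ has spectrum $(-\infty,-1]\cup\{0\}$ on $L^2$, with kernel spanned by $\sech x$. We shall also use the identity
\begin{equation}\label{conj}
\Big(\partial_x^2-\partial_x\frac{2m'}m\Big)(my)=m\Big(y''-\frac{m''}my\Big).
\end{equation}
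With $m=\sech x$, it shows that the linearization of the first equation, posed on $\{v_1:v_1\cosh x\in L^2\}$, is conjugate to $\mathcal H$.

\emph{Step 1: a pair of imaginary eigenvalues.} Consider
\[
L_\delta w=w_{xx}-\big((a(\bar u_1)+\delta D)w\big)_x\qquad\mbox{on}\qquad Y=\{w:\rme^{-x}w\in L^2\}.
\]
We have $a(\bar u_1)=2m'/m$ for $m=\rme^x(1+\kappa-\tanh x)=\sech x+\kappa\rme^x$, and $|m|$ is comparable to $\rme^x$. Since $m''=m-2\sech^3x$, identity \eqref{conj} shows that $L_0$ is conjugate to
\[
\mathcal H-\kappa V_\kappa,\qquad V_\kappa=\frac{2\sech^2x}{1+\kappa-\tanh x}.
\]
The restriction on $\arg\kappa$ gives $|1+\kappa-\tanh x|\geq(1-\tanh x)/\sqrt2$. Thus $|V_\kappa|\leq4\sqrt2$, and $V_\kappa\to2(1+\tanh x)$ pointwise as $\kappa\to0$. By perturbation theory and dominated convergence, the complex-linear operator $L_0$ has a simple eigenvalue
\[
\lambda=-\frac\kappa2\int_\R V_\kappa\sech^2x\,\rmd x+\rmO(|\kappa|^2)=-2\kappa+\mathrm o(|\kappa|),
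\]
and the rest of its spectrum has real part less than $-\frac12$. The eigenfunction of $\mathcal H-\kappa V_\kappa$ is close to $\sech x$ in $H^2$, so it does not vanish at $x=0$. Fix $|\kappa|$ so small that $\Im\lambda<0$ for all admissible $\arg\kappa$, and that $\Re\lambda$ has opposite signs at $\arg\kappa=\frac\pi4$ and $\frac{3\pi}4$.

As a real operator, $L_0$ has the two simple eigenvalues $\lambda$ and $\bar\lambda$. The operator $L_\delta$ is a small lower-order perturbation of the sectorial operator $L_0$. Fix $\delta>0$ small. By the intermediate value theorem, we can choose $\arg\kappa$ so that $L_\delta$ has simple eigenvalues $\pm\rmi\omega\neq0$, while the rest of its spectrum has real part less than $-\frac14$.

Let $J$ be the rotation by $\pi/2$. Let the columns of the real $2\times2$ matrix $M(x)$ span the critical eigenspace, with $L_\delta M=\omega MJ$. Since $M(0)$ is invertible for $\delta=0$, we may assume that $M(x)$ is invertible on an interval $I_0$ around zero. The spectral projection has the form $\Pi w=M\int\Psi^\top w\,\rmd x$, where $\Psi\not\equiv0$ solves
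\[
\Psi''+(a(\bar u_1)+\delta D)^\top\Psi'=\omega\Psi J^\top.
\]
If $\Psi'$ vanished on an interval, then so would $\Psi$, and hence $\Psi\equiv0$. Thus $\Psi'$ vanishes on no interval.

\emph{Step 2: a stable periodic orbit.} Set $T=2\pi/\omega$, $e(t)=(\cos\omega t,\sin\omega t)^\top$ and $\bar w=M(x)e(t)$, so that $\bar w_t=L_\delta\bar w$. Lemma~\ref{l:tail} applies with $\eta_0=1$ and $\alpha=2$, and $\bar w$ has zero mean in time. Hence $\bar w$ decays exponentially at $+\infty$, and at every rate less than $2$ at $-\infty$. Pick a nonzero function $0\leq\chi_0\in C_c^\infty(I_0)$, and define the smooth function $n$ by
\[
n(-\tanh x,w)=-\chi_0(x)\big(|M(x)^{-1}w|^2-1\big)\Psi'(x)M(x)^{-1}w
\]
and by $n=0$ for $|u_1|\geq1$. It vanishes along $\bar u=(\bar u_1,\bar w)$. Thus $\bar u$ is a nonstationary time-periodic shock for every $\mu$.

The linearization about $\bar u$ is triangular, and its second diagonal block is
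\[
w_t=L_\delta w+\mu B(t)w,\qquad B(t)w=2\big(\chi_0\Psi'e\,e^\top M^{-1}w\big)_x.
\]
The period map of this block on $Y$ is analytic in $\mu$. At $\mu=0$, it is the identity on the range of $\Pi$ and has spectral radius less than one on the kernel of $\Pi$. The sum of its two eigenvalues near $1$ is therefore
\[
2+\mu\int_0^T\mathrm{tr}(\Pi B(t)\Pi)\,\rmd t+\rmO(\mu^2)=2-2\mu\int_0^T\!\int_\R\chi_0|\Psi'e(t)|^2\,\rmd x\,\rmd t+\rmO(\mu^2).
\]
One of them equals $1$, with eigenfunction $\bar w_t(\cdot,0)$. For small $\mu>0$, this eigenvalue is thus simple, and the rest of the spectrum lies inside the unit disk.

\emph{Step 3: spectral stability.} Let $(v_1,w)$ be a square-integrable or localized Floquet solution of \eqref{linearized} whose multiplier has modulus at least one. By Lemma~\ref{l:tail}, $v_1$ decays at every rate less than $2$, so $v_1\cosh x\in L^2$. By the properties of $\mathcal H$, either $v_1=0$, or the multiplier is $1$ and $v_1$ is a multiple of $\bar u_1'$. In the second case, we subtract a multiple of $\phi_1$ to achieve $v_1=0$. Now Lemma~\ref{l:tail} at $-\infty$ gives $w\in Y$. By Step~2, either $w=0$, or the multiplier is $1$ and $w$ is a multiple of $\bar w_t$. This proves (S1) and (S2).

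To prove (S4), consider $\Phi$ on the space $\{v_1\cosh x\in L^2,\;w\in Y\}$. There, $1$ is an isolated eigenvalue of algebraic multiplicity two, because it is simple for each diagonal block. It has the two eigenfunctions $\phi_1$ and $\phi_2$, so it is semisimple. Hence the adjoint equation has a periodic solution $\psi=(\psi^u,\psi^w)$ in the dual space with $\langle\psi,\phi_2\rangle\equiv1$. By parabolic smoothing,
\[
|\psi^u|+|\psi^u_x|\leq C\rme^{|x|},\qquad|\psi^w|+|\psi^w_x|\leq C\rme^{-x}.
\]
For large $|x|$, the only coupling term in the adjoint equation is $(a'(\bar u_1)\bar w)\cdot\psi_x^w$. It is $\rmO(\rme^{-(1+c)x})$ at $+\infty$, for some $c>0$, and $\rmO(\rme^{-3|x|/2}|\psi_x|)$ at $-\infty$. Thus Lemma~\ref{l:tail} applies to $\psi(x,-t)$ with $B=-A_\pm^\top$, $\eta_0=1$ and some $\alpha\in(1,2)$. It shows that $\psi$ is bounded and has constant limits. At $-\infty$, all characteristics are incoming. At $+\infty$, we have $\psi^w\to0$, so the limit is a multiple of the incoming left eigenvector $(1,0,0)^\top$. This proves (S4).\hspace*{\fill}$\square$

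\subsection{Proof of Theorem~\ref{t:sharp}}

We append to \eqref{flux} three decoupled equations for $y\in\R^3$ with flux
\begin{equation}\label{yflux}
g(y)=4y+(y_1+y_2y_3,\;-y_2+y_1y_3,\;0),
\end{equation}
and we extend the shock by $\bar y=0$. The new characteristic speeds are $3$, $4$ and $5$, so Hypothesis~\ref{H1} and (S3) persist. The new block of the linearization has constant coefficients and no Floquet eigenfunctions in $L^2$, so (S1) and (S2) persist. For (S4), we extend $\psi_2$ by zero.

We perturb only $y$. Solutions are global, since $y_3$ satisfies a convected heat equation and $(y_1,y_2)$ then satisfies a linear system. For small $\epsilon>0$, let
\[
\nu=\epsilon/\log^2\epsilon,\qquad\xi=\nu(x-4t),\qquad s=\nu t.
\]
With $Z=(y_1,y_2)^\top$, the equations become
\begin{equation}\label{res}
\partial_sy_3=\nu\partial_\xi^2y_3,\qquad Z_s+(BZ)_\xi=\nu Z_{\xi\xi},\qquad B=\begin{pmatrix}1&y_3\\y_3&-1\end{pmatrix}.
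\end{equation}

\emph{Step 1: periodic data.} Take $y_3=-2b(s)\sin2\xi$ with $b(s)=\epsilon\rme^{-4\nu s}$, and $y_1=y_2=2\epsilon\cos\xi$ at $s=0$. By uniqueness, $y_2(\xi,s)=y_1(-\xi,s)$. Writing $y_1=\epsilon\sum c_n\rme^{\rmi n\xi}$, we obtain
\[
\dot c_n=-(\rmi n+\nu n^2)c_n+nb\,(c_{2-n}-c_{-2-n}).
\]
The coefficients $d_k:=c_{(-1)^k(2k+1)}$ with $k\geq0$ satisfy the closed system
\[
\dot d_k=-\big[\rmi(-1)^k(2k+1)+\nu(2k+1)^2\big]d_k+(2k+1)b\,(d_{k-1}-d_{k+1}),\qquad d_{-1}:=d_0,
\]
with $d_0(0)=1$ and $d_k(0)=0$ for $k\geq1$. The coupling terms telescope, so that
\[
\frac12\frac{\rmd}{\rmd s}\sum_{k\geq0}\frac{|d_k|^2}{2k+1}=b|d_0|^2-\nu\sum_{k\geq0}(2k+1)|d_k|^2\leq(b-\nu)\sum_{k\geq0}\frac{|d_k|^2}{2k+1}.
\]
Hence $|d_k|\leq\sqrt{2k+1}\,\mathcal G$, where $\mathcal G(s)=\exp\int_0^s(b-\nu)$. The equations for $d_0$ and $d_1$ now show that $d:=d_0+\frac b{4\rmi}d_1$ satisfies
\[
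\dot d=(b-\nu-\rmi)d+\rmO(\epsilon^2\mathcal G),\qquad d(0)=1.
\]
Therefore $|d_0(s)|\geq(1-C\epsilon-C\epsilon^2s)\mathcal G(s)$. At $s_*=1/\nu$, we conclude that
\begin{equation}\label{growth}
\epsilon|d_0(s_*)|\geq\frac\epsilon2\exp\Big(\frac{1-\rme^{-4}}4\log^2\epsilon-1\Big)\longrightarrow\infty\qquad\mbox{as }\epsilon\to0.
\end{equation}

\emph{Step 2: compactly supported data.} Multiply the data of Step~1 by $\chi(\xi/L)$, where $L\geq1$ and $\chi\in C_c^\infty(-2,2)$ equals one on $[-1,1]$. We mark the resulting solution of \eqref{res} by a tilde. The constants below do not depend on $\epsilon$ or $L$.

By the maximum principle, $y_3$ and $\tilde y_3$ are bounded in $C^3_\xi$. Since $B$ is symmetric, the periodic $H^2$ energy estimate gives $|Z|+|Z_\xi|\leq C\rme^{Cs}$. The $L^2$ estimate with the weight $\sech\xi$ for the heat equation gives
\[
\|\sech\xi\;\partial_\xi^k(\tilde y_3-y_3)\|_2\leq C\rme^{Cs-L},\qquad k=0,1.
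\]
The difference $\tilde Z-Z$ solves the symmetric system in \eqref{res} with coefficient $\tilde B$ and source $-((\tilde B-B)Z)_\xi$. The same weighted estimate therefore gives $\|\sech\xi\;(\tilde Z-Z)\|_2\leq C\rme^{C_0s-L}$ for some $C_0\geq1$.

We choose $L=C_0/\nu$. Then $\tilde y_1(s_*)-y_1(s_*)$ is bounded in $L^2(-\pi,\pi)$, and \eqref{growth} gives
\[
\Big|\int_{-\pi}^\pi\tilde y_1(\xi,s_*)\rme^{-\rmi\xi}\,\rmd\xi\Big|\longrightarrow\infty.
\]
Since $\rmd x=\rmd\xi/\nu$, every $L^r(\rmd x)$ norm of $\tilde y_1$ at time $t=\nu^{-2}$ tends to infinity, while all translates of $\bar u$ have $y=0$. On the other hand, the initial perturbation and each of its $x$-derivatives are $\rmO(\epsilon)$ and supported in $|x|\leq2C_0\epsilon^{-2}\log^4\epsilon$. Its $W^{k,p}$ norm is thus at most $C_k\epsilon^{1-2/p}|\log\epsilon|^{4/p}$, which tends to zero for $p>2$.\hspace*{\fill}$\square$

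\begin{Remark}\label{r:sharp}
The same examples show that the other conclusions of Theorem~\ref{t:main} are sharp. Perturbing only $y_3$ produces solutions of the convected heat equation, so the exponents in \eqref{rates} cannot be improved. Next, let $p>1$, and perturb $u_1$ by a small nonnegative function in $(L^p\cap L^\infty)\setminus L^1$. This function dominates compactly supported perturbations of any prescribed mass $m>0$, and these shift the Burgers shock by $m/2$ as $t\to\infty$ \cite{IO}. By the comparison principle, $q(t)\to\infty$.
\end{Remark}

\section{Summary and open problems}\label{s:summary}

We have shown that spectrally stable time-periodic Lax shocks exist, that they are nonlinearly stable in $L^p\cap L^\infty$ for $1\leq p\leq2$ with optimal decay rates, and that no such theorem holds for any $p>2$. In terms of pointwise decay, data with $|v_0(x)|\leq\delta(1+|x|)^{-s}$ and $\delta$ small are covered by Theorem~\ref{t:main} for every $s>\frac12$. The data of Theorem~\ref{t:sharp} satisfy such a bound, with $\delta\to0$, for every $s<\frac12$. The obstruction lies in the far field and does not involve the shock layer.

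Three questions are left open. First, our wave coordinates use that the viscosity matrix is scalar, so the extension to real viscosity proposed in \cite{BSZ} is not addressed here. Second, Theorem~\ref{t:sharp} concerns one particular flux. It relies on three interacting families and on a driving wave that loses no energy to the other two. We do not know whether some $p>2$ is admissible for $2\times2$ systems or for systems with a convex entropy. Third, the flux \eqref{flux} is artificial, and it is not hyperbolic inside the shock layer. It would be interesting to find a stable time-periodic Lax shock in a model from continuum mechanics.

\end{document}
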